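\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{tm}{Theorem}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[tm]{Remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\Mmm}{\widehat{\mathcal{M}}}
\newcommand{\dcc}{d_{\mathrm{cc}}}
\newcommand{\CC}{C^\lambda}
\newcommand{\expp}{\widetilde{\exp}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ev}{ev}

\title[Classification of bounding cochains]{A short proof of the classification of bounding cochains in normed matrix factorizations}
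\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53D37, 14J33, 16E40}
\keywords{matrix factorization, bounding cochain, cyclic complex, gauge equivalence, Calabi-Yau structure}

\begin{document}

\begin{abstract}
Sela and Solomon classified the bounding cochains of a spherical normed Calabi-Yau matrix factorization, up to gauge equivalence, by the trace of a corrected exponential in the cyclic complex. We give a short self-contained proof. After adjoining a variable $\xi$ with $d\xi=1,$ the corrected exponential of $b$ is given by the logarithm $-\log(1-\phi b),$ where $\phi$ is a generating series for the Catalan numbers. This formula makes gauge invariance formal, and it is meaningful whether or not $b$ solves the Maurer-Cartan equation. The classification then follows by successive approximation in the endomorphism algebra itself. The proof also shows that gauge equivalent bounding cochains give conjugate matrix factorizations.
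\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
How much information is needed to single out a bounding cochain of a normed matrix factorization? Sela and Solomon~\cite[Theorem 11]{SS} proved that for a spherical Calabi-Yau object, one scalar suffices. Their theorem underlies the definition of numerical invariants that are expected to be mirror to open Gromov-Witten invariants. The main difficulty lies in the scalar itself. It is the trace of a cyclic chain $\exp(b),$ from which a correction $y_b$ must be subtracted because the trace is not strictly unital. We write down the corrected chain in closed form and derive the theorem from this formula.

\subsection{Background and overview}
Bounding cochains, and the obstruction theory used to construct them, are due to Fukaya, Oh, Ohta and Ono~\cite{FOOO}. Solomon and Tukachinsky~\cite{ST} classified them for a Lagrangian rational cohomology sphere by their integral. For matrix factorizations, the integral is replaced in~\cite{SS} by an $\infty$-trace, a normed version of the chain level Calabi-Yau structures of Shklyarov~\cite{Sh}. Giterman and Solomon~\cite{GiS} have since proved gauge invariance of the trace of $\exp(b)$ for Banach $A_\infty$-algebras. For weak bounding cochains they require the trace to descend to the reduced cyclic complex, so no correction arises. That hypothesis is not made in~\cite{SS}, and we know of no proof of the theorem other than the original one.

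The original proof occupies Sections 4 and 5 of~\cite{SS}. The correction $y_b$ is obtained there from a homotopy given by a geometric series of operators. Its coefficients are found recursively, and its differential is tracked for approximate solutions of the Maurer-Cartan equation. Injectivity is proved by a second obstruction theory, for differential forms on an interval relative to the endpoints.

We make two changes. First, we view cyclic chains as cyclic words involving an extra letter $\xi$ with $d\xi=1.$ Finding $y_b$ then reduces to solving the scalar equation $d\phi=1+c\phi^2,$ which is the Catalan recursion. No operator has to be inverted, and approximate solutions need no separate treatment. Second, we prove injectivity by conjugating one bounding cochain into the other. The required path of bounding cochains is then explicit, so the obstruction theory on the interval disappears.

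The closed formula appears to be new. The remaining ingredients are adapted from earlier work. The description of the cyclic complex by words is recorded by Ginzburg and Schedler~\cite[Section 3.5]{GS}. Proposition~\ref{prop:independent} is a normed version of a classical fact about reduced cyclic homology~\cite[Section 4]{LQ}. As in~\cite[Section 4.3]{SS}, it rests on inserting a unit. The existence proof is the induction of~\cite{FOOO,ST,SS}, shortened by the closed formula. Building a gauge transformation order by order is the method of Goldman and Millson~\cite{GM}. Turning it into a path is the easy half of the Schlessinger-Stasheff theorem~\cite{SchSt}; see~\cite[Section 7.4]{MR} for associative algebras. We prove everything we use, and take only the setting and definitions from~\cite{SS}.

\subsection{Statement of results}
\subsubsection{Normed matrix factorizations}\label{sssec:mf}
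Fix an odd integer $n>0.$ Let $R$ be the Novikov completion of the real group ring of an abelian group $G.$ The monomials $T^\beta,$ $\beta\in G,$ have even degree, and their valuations $\nu(T^\beta)$ form a discrete subgroup $\Gamma\subset\R.$

A valued Landau-Ginzburg model provides a graded $R$-algebra $S,$ a superpotential $W\in S,$ and valuations $\nu_\lambda$ on $S$ indexed by the points of a bounded polytope $\Lambda.$ A \textbf{normed matrix factorization} is a free graded $S$-module $M$ of finite rank, with compatible valuations $\nu_\lambda$ and an endomorphism $D$ of degree $1.$ The endomorphism $D$ does not decrease any $\nu_\lambda,$ and $D^2=W-w$ for a scalar $w\in R.$ The definitions in~\cite[Section 1.2.2]{SS} include the existence of a Schauder basis of $S$ over $R$ consisting of monomials $p,$ one of which is $1,$ and a basis $\{m_i\}$ of $M$ over $S,$ such that:
\begin{enumerate}[label=(\arabic*)]
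\item both bases are orthogonal for each $\nu_\lambda,$ meaning that the valuation of a linear combination is the infimum of the valuations of its terms;
\item $\nu_\lambda(p)$ and $\nu_\lambda(m_i)$ are affine in $\lambda,$ and their limits at the vertices of $\Lambda$ lie in $\Gamma.$
\end{enumerate}
The algebra $\End(M)$ is a normed DGA over $R,$ with differential $d=[D,\cdot\,]$ and norm
\[
\nu(\Phi)=\inf_{\lambda\in\Lambda}\,\inf_{m\neq0}\big(\nu_\lambda(\Phi m)-\nu_\lambda(m)\big).
\]
For a normed module $V,$ write $V_{\ge E}$ and $V_{>E}$ for the subsets where $\nu\ge E$ and $\nu>E,$ and put $V_0=V_{\ge0}/V_{>0}.$ We call $M$ \textbf{spherical} if $H^*(\End(M)_0)\cong H^*(S^n;R_0)$ as graded $R_0$-modules.

\subsubsection{The \texorpdfstring{$\infty$}{infinity}-trace}
Let $(\CC,\dcc)$ denote the completed cyclic complex, recalled in Section~\ref{ssec:cyclic}. A \textbf{normed $\infty$-trace} of dimension $n$ gives an $R$-linear map $\tau:\CC(\End(M))\to R$ of degree $-n$ such that
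\begin{equation}\label{eq:trace}
\tau\circ\dcc=0,\qquad \tau|_{\CC(R)}=0,\qquad \nu(\tau(x))\ge\nu(x).
\end{equation}
Let $\tau_1$ be its restriction to tensors of length one. We call $M$ \textbf{normed Calabi-Yau} if the pairing $\tau_1(a_2a_1)$ on $H^*(\End(M)_0)$ is non-degenerate. As in~\cite[Section 5.2]{SS}, this is taken to mean that the pairing identifies the cohomology with its $R_0$-dual.

\subsubsection{Bounding cochains}
Let $s$ be a variable with $|s|=1-n$ and $\nu(s)=1,$ and set
\[
K=\R[[s]]\otimes R,\qquad A=\R[[s]]\otimes\End(M).
\]
These are the algebras $R^s$ and $\End(M)^s$ of~\cite{SS}. Extending scalars gives $\tau:\CC(A)\to K,$ which satisfies~\eqref{eq:trace} with $K$ in place of $R.$ A \textbf{bounding cochain} is an element $b\in A^1_{>0}$ such that
\[
db-b^2=c
\]
for a closed scalar $c\in K^2_{>0},$ called its \textbf{potential}. Let $\Mmm(A)$ be the set of bounding cochains, and let $\sim$ be gauge equivalence, recalled in Section~\ref{ssec:gauge}.

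Let $\mR\subset\CC(A)$ be the closed span of the tensors having at least one entry in $K.$ For $b\in\Mmm(A),$ put
\[
\exp(b)=1_A+\sum_{k\ge1}\frac{b^{\otimes k}}{k}\in\CC(A).
\]
A \textbf{correction} for $b$ is an element $y_b\in\mR$ such that $\expp(b):=\exp(b)-y_b$ satisfies $\dcc\expp(b)\in\CC(K).$

\begin{tm}\label{thm:main}
Let $M$ be spherical and normed Calabi-Yau. Every $b\in\Mmm(A)$ has a correction, and $\tau(\expp(b))$ depends only on the gauge equivalence class of $b.$ The resulting map
\[
\varrho:\Mmm(A)/\!\sim\ \longrightarrow K^{1-n}_{>0},\qquad \varrho([b])=\tau(\expp(b)),
\]
is a bijection. Moreover, $b_0\sim b_1$ if and only if $D-b_1=g(D-b_0)g^{-1}$ for some $g\in1+A^0_{>0}.$
\end{tm}

\begin{rmk}
Apart from its last sentence, this is~\cite[Theorem 11]{SS}. The target is written there as $K^{1-n},$ but surjectivity is proved onto $K^{1-n}_{>0}$; see~\cite[Proposition 5.4]{SS}. The restriction is necessary, since every value of $\varrho$ has positive valuation. Our proof does not require $R$ to be a field, or the value group $\Z+\Gamma$ of $K$ to be discrete.
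\end{rmk}

The proof is based on the following formula. Let $\gamma_j=\frac1{j+1}\binom{2j}{j}$ be the Catalan numbers.

\begin{pr}\label{pr:formula}
A bounding cochain $b$ with potential $c$ has a correction for which
\[
\expp(b)=1_A+\sum_{k\ge1}\frac1k\Big(\sum_{j\ge0}\gamma_j\,c^j\,1_A^{\otimes 2j}\otimes b\Big)^{\otimes k}.
\]
\end{pr}

\subsection{Outline}
Section~\ref{sec:background} recalls the remaining definitions. Section~\ref{sec:end} extracts the two properties of $A$ that we need. In Section~\ref{sec:cyclic} we prove Proposition~\ref{pr:formula} and show that all corrections give the same trace. Theorem~\ref{thm:main} is proved in Section~\ref{sec:bc}.

\subsection{Notations}
Norms are non-Archimedean and written additively, so $\nu(ab)\ge\nu(a)+\nu(b)$ and $\nu(da)\ge\nu(a).$ Tensor products, direct sums and quotients carry the induced norms and are completed. Algebras are unital, their morphisms are continuous, and bases are homogeneous. Commutators are graded.

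\section{Background}\label{sec:background}
\subsection{Cyclic chains}\label{ssec:cyclic}
Let $\fA$ be a normed DGA over a graded commutative normed real DGA $\fK.$ The complex $\CC(\fA)$ is generated by tensors $a_l\otimes\cdots\otimes a_1$ over $\fK,$ with $l\ge1,$ modulo cyclic rotation. Rotation carries the Koszul sign for the shifted degrees $|a_i|-1.$ Put $\epsilon_i=\sum_{j\ge i}(|a_j|-1).$ Such a tensor has degree $\epsilon_1+1,$ and
\begin{equation}\label{eq:dcc}
\begin{split}
\dcc(a_l\otimes\cdots\otimes a_1)={}&\sum_{i=1}^l(-1)^{\epsilon_{i+1}}a_l\otimes\cdots\otimes da_i\otimes\cdots\otimes a_1\\
&-\sum_{i=1}^{l-1}(-1)^{\epsilon_{i+1}}a_l\otimes\cdots\otimes a_{i+1}a_i\otimes\cdots\otimes a_1\\
&-(-1)^{(|a_1|-1)(\epsilon_2+1)}a_1a_l\otimes a_{l-1}\otimes\cdots\otimes a_2.
\end{split}
\end{equation}
The last term is absent when $l=1.$ The tensors with all entries in $\fK$ span the subcomplex $\CC(\fK).$

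\subsection{Gauge equivalence}\label{ssec:gauge}
Bounding cochains in $\fA$ are defined in the same way as in $A,$ with potentials in $\fK.$ The following is taken from~\cite[Section 2.2]{SS}.

\begin{dfn}
A \textbf{pseudoisotopy} from $A$ to itself consists of a pair $(\fA,\fK)$ as above, with $\fK$ an algebra over $K,$ together with:
\begin{enumerate}[label=(\arabic*)]
\item two morphisms of pairs of DGAs $\ev_0,\ev_1:(\fA,\fK)\to(A,K)$ whose components $\fK\to K$ are chain homotopic;
\item an operator $\widetilde\tau:\CC(\fA)\to\fK$ that vanishes on $\CC(\fK)$ and satisfies
\[
d\circ\widetilde\tau=\widetilde\tau\circ\dcc,\qquad \ev_i\circ\,\widetilde\tau=\tau\circ\ev_i.
\]
\end{enumerate}
\textbf{Gauge equivalence} is the equivalence relation generated by $\ev_0\widetilde b\sim\ev_1\widetilde b,$ where $\widetilde b$ is a bounding cochain in some pseudoisotopy.
\end{dfn}

\section{The endomorphism algebra}\label{sec:end}
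This section is the only place where we use the bases of Section~\ref{sssec:mf}, and the only place where we appeal directly to the hypotheses of Theorem~\ref{thm:main}.

\begin{lm}\label{lm:values}
The norm on $\End(M)$ takes values in $\Gamma\cup\{\infty\}.$ There is a $K$-linear map $\pi:A\to K$ of degree zero with $\pi(1)=1$ and $\nu(\pi(a))\ge\nu(a).$
\end{lm}
\begin{proof}
For $\Phi\in\End(M),$ write $\Phi m_i=\sum_{j,p}r_{ijp}\,p\,m_j$ with $r_{ijp}\in R.$ By orthogonality, the infimum over $m$ in the definition of $\nu(\Phi)$ can be taken over the $m_i,$ and
\[
\nu(\Phi)=\inf_{i,j,p}\ \inf_{\lambda\in\Lambda}\big(\nu(r_{ijp})+\nu_\lambda(p)+\nu_\lambda(m_j)-\nu_\lambda(m_i)\big).
\]
For $r_{ijp}\ne0,$ the inner infimum is that of an affine function. It equals the limit at a vertex, so it lies in $\Gamma.$ Since $\Gamma$ is a discrete subgroup, the first claim follows. Let $\pi(\Phi)$ be the coefficient $r_{ijp}$ with $i=j=1$ and $p=1.$ The same formula gives $\nu(\pi(\Phi))\ge\nu(\Phi).$ Now extend scalars to $K.$
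\end{proof}

Fix $\kappa>0$ with $\Gamma\cap(0,\kappa)=\emptyset.$ Given $0<\eta\le\kappa$ and $E\in\R,$ write $\gr_EV=V_{\ge E}/V_{\ge E+\eta}.$

\begin{lm}\label{lm:linear}
If $M$ is spherical and normed Calabi-Yau, then the unit and $\tau_1$ induce isomorphisms
\[
\gr_EK\xrightarrow{\ \sim\ }H^{\mathrm{even}}(\gr_EA),\qquad H^{\mathrm{odd}}(\gr_EA)\xrightarrow{\ \sim\ }\gr_EK.
\]
\end{lm}
\begin{proof}
Let $H=H^*(\End(M)_0).$ Since $n$ is odd and $R_0$ is even, $H^{\mathrm{even}}$ is free over $R_0$ on one generator $e.$ Write $1=re$ and $e^2=r'e.$ Then $e=re^2=rr'e,$ so $r$ is invertible and $1$ is also a free generator. The map $\tau_1$ vanishes on $H^{\mathrm{even}}$ by parity, so non-degeneracy implies that $\tau_1:H^{\mathrm{odd}}\to R_0$ is an isomorphism. This is the claim for the pair $(\End(M)_0,R_0).$

Now $\gr_EA=\bigoplus_{j\ge0}s^j\gr_{E-j}\End(M),$ and likewise for $K.$ The interval $[E-j,E-j+\eta)$ contains at most one point of $\Gamma.$ If it contains none, the $j$th summands vanish by Lemma~\ref{lm:values}. If it contains $\nu(T^\beta),$ multiplication by the even element $s^jT^\beta$ identifies $(\End(M)_0,R_0)$ with the pair of $j$th summands.
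\end{proof}

\section{The cyclic complex}\label{sec:cyclic}
In Sections~\ref{ssec:words} and~\ref{ssec:log}, the pair $(\fA,\fK)$ is arbitrary, so the results apply both to $A$ and to every pseudoisotopy.

\subsection{Cyclic words}\label{ssec:words}
Let $B=\fA\langle\xi\rangle$ be the completed $\fK$-algebra obtained by freely adjoining to $\fA$ a letter $\xi$ with
\[
|\xi|=-1,\qquad \nu(\xi)=0,\qquad d\xi=1.
\]
By the Leibniz rule, $d(\xi^{2j})=0$ and $d(\xi^{2j+1})=\xi^{2j}.$

\begin{lm}\label{lm:words}
The map $a_l\otimes\cdots\otimes a_1\mapsto\xi a_l\cdots\xi a_1$ identifies $\CC(\fA)$ with the quotient of $B$ by the closure of $\fA+[B,B].$ It lowers degrees by one and takes $\dcc$ to $-d.$
\end{lm}
\begin{proof}
The part of $B$ with $l\ge1$ letters $\xi$ is $\fA\otimes(\xi\fA)^{\otimes l}.$ The space $[B,B]$ is spanned by commutators with the generators $\fA$ and $\xi\fA.$ Those of the first kind move the leading coefficient of a word to its end, leaving $(\xi\fA)^{\otimes l}.$ Those of the second kind impose rotation with the Koszul sign.

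In $d(\xi a_l\cdots\xi a_1),$ differentiating $a_i$ gives the sign $-(-1)^{\epsilon_{i+1}},$ and deleting the $\xi$ in front of $a_i$ gives the sign $(-1)^{\epsilon_{i+1}}.$ When the first $\xi$ is deleted, move $\xi a_1$ to the front, past a word of degree $\epsilon_2+1.$ We obtain the negatives of the terms of~\eqref{eq:dcc}.
\end{proof}

From now on we write cyclic chains as words.

\subsection{The exponent of a bounding cochain}\label{ssec:log}
For any $b\in\fA^1_{>0}$ and any closed $c\in\fK^2_{>0},$ define
\begin{equation}\label{eq:X}
\phi=\sum_{j\ge0}\gamma_j\,c^j\xi^{2j+1},\qquad X(b,c)=-\log(1-\phi b)=\sum_{k\ge1}\frac{(\phi b)^k}{k}\in\CC(\fA).
\end{equation}
Both series converge. The word $\phi b$ has degree zero, so $X(b,c)$ is a chain of degree one. The Catalan recursion $\gamma_0=1,$ $\gamma_{j+1}=\sum_{i=0}^j\gamma_i\gamma_{j-i}$ says exactly that
\begin{equation}\label{eq:riccati}
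d\phi=1+c\phi^2.
\end{equation}

\begin{lm}\label{lm:closed}
If $db-b^2=c,$ then $\dcc X(b,c)=c\phi\in\CC(\fK).$
\end{lm}
\begin{proof}
Put $U=1-\phi b.$ By~\eqref{eq:riccati},
\[
d(\phi b)=(1+c\phi^2)b-\phi(b^2+c)=Ub-c\phi U.
\]
So, modulo commutators,
\[
dX(b,c)=\sum_{k\ge0}(\phi b)^k\,d(\phi b)=U^{-1}(Ub-c\phi U)=b-c\phi.
\]
The term $b\in\fA$ vanishes in the quotient of Lemma~\ref{lm:words}, and $\dcc=-d.$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:formula}]
The tensor $1_A$ is the word $\xi,$ which is a cycle in $\CC(K).$ We have $\exp(b)=\xi+X(b,0),$ and the right-hand side of the asserted formula is $\xi+X(b,c).$ Every term of $y_b=X(b,0)-X(b,c)$ contains $\xi^2=\xi1_A\xi,$ so $y_b\in\mR.$ By Lemma~\ref{lm:closed}, it is a correction.
\end{proof}

\begin{rem}
In~\cite[Remark 4.20]{SS}, the first coefficients of $y_b$ are computed recursively to be $1,2,\frac12,5,2.$ In the expansion of~\eqref{eq:X} they appear as $\gamma_1,\gamma_2,\frac12\gamma_1^2,\gamma_3,\gamma_2\gamma_1.$
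\end{rem}

\subsection{Independence of the correction}
We return to the pair $(A,K).$ The next proposition applies to the difference of any two corrections for $b.$

\begin{prop}\label{prop:independent}
If $y\in\mR$ and $\dcc y\in\CC(K),$ then $\tau(y)=0.$
\end{prop}
\begin{proof}
By Lemma~\ref{lm:values}, there is an orthogonal splitting $A=K\oplus\bar A$ with $\bar A=\ker\pi.$ Let $\bar d$ be the differential of $\bar A\cong A/K.$ Split each letter of a cyclic word accordingly, and attach each run of $\xi$'s to the letter of $\bar A$ that follows it. This gives an orthogonal decomposition
\[
\CC(A)/\CC(K)=\bigoplus_{k\ge1}\big((V'\oplus V'')^{\otimes k}\big)_{\Z/k},\qquad V'=\xi\bar A,\qquad V''=\bigoplus_{i\ge2}\xi^i\bar A,
\]
where $k$ counts letters of $\bar A$ and the subscript denotes coinvariants. In these terms, $\mQ=\mR/\CC(K)$ is $\bigoplus_k\mQ_k,$ where $\mQ_k$ comes from the tensor products with at least one factor $V''.$

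The terms of $d$ that replace a letter $a$ by $\pi(da),$ or delete the $\xi$ in a factor $V',$ either vanish or lower $k.$ The other terms preserve $k.$ They are induced by the differential $\partial$ given by
\[
\partial(\xi a)=-\xi\,\bar da,\qquad \partial(\xi^ia)=d(\xi^i)\,a+(-1)^i\xi^i\,\bar da\quad(i\ge2).
\]
Since $d(\xi^2)=0,$ both $V'$ and $V''$ are preserved by $\partial,$ and $\mQ$ is preserved by $d.$ Since $d\xi=1,$ left multiplication by $\xi$ is a contraction of $V''.$ So, any tensor product with a factor $V''$ is contractible. Averaging over $\Z/k,$ we get a contraction $h$ of $(\mQ_k,\partial)$ that does not decrease $\nu.$

Fix $E\in\R.$ A cycle $z$ in $\mQ/\mQ_{\ge E}$ has finitely many nonzero components. Its top component $z_k$ satisfies $\partial z_k=0,$ so the cycle $z-dhz_k$ has only components below $k.$ By induction, $z$ is a boundary. Taking $z$ to be the image of $y,$ we find
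\[
y\in\dcc\mR+\CC(K)+\CC(A)_{\ge E}.
\]
Thus $\nu(\tau(y))\ge E$ by~\eqref{eq:trace}. Since $E$ is arbitrary, $\tau(y)=0.$
\end{proof}

\section{Bounding cochains in matrix factorizations}\label{sec:bc}
\subsection{Algebraic setting}
Assume $M$ is spherical and normed Calabi-Yau. For all $b\in A^1_{>0}$ and $c\in K^2_{>0},$ define
\[
\rho(b,c)=\tau(X(b,c))\in K^{1-n}_{>0}.
\]
When $b$ is a bounding cochain with potential $c,$ abbreviate $\rho(b)=\rho(b,c).$ By Propositions~\ref{pr:formula} and~\ref{prop:independent},
\begin{equation}\label{eq:rho}
\tau(\expp(b))=\rho(b)\quad\text{for every correction }y_b.
\end{equation}

Let $0<\eta\le\kappa$ and $E\ge\eta.$ Below, $x\equiv x'$ means $\nu(x-x')\ge E+\eta.$ Apart from $\xi b,$ each term of~\eqref{eq:X} contains at least two factors from $\{b,c\}.$ Since $\tau$ does not decrease $\nu,$ it follows that
\begin{equation}\label{eq:estimate}
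\rho(b+u,c+v)\equiv\rho(b,c)+\tau_1(u)\qquad\text{if}\quad\nu(b),\nu(c)\ge\eta,\quad\nu(u),\nu(v)\ge E.
\end{equation}
In particular, $\rho$ is continuous.

\subsection{Existence of bounding cochains}
\begin{prop}\label{prop:existence}
For each $r\in K^{1-n}_{>0}$ there is a bounding cochain $b$ with $\rho(b)=r.$
\end{prop}
\begin{proof}
Take $\eta=\min\{\kappa,\nu(r)\}.$ Suppose $b\in A^1_{\ge\eta}$ and $c\in K^2_{\ge\eta}$ are such that the errors
\[
o=db-b^2-c,\qquad \theta=\rho(b,c)-r
\]
have valuation at least $E\ge\eta.$ This holds for $(b,c)=(0,0)$ and $E=\eta.$

We have $do=bo-ob\equiv0.$ By the first isomorphism of Lemma~\ref{lm:linear}, there are $u\in A^1_{\ge E}$ and $v\in K^2_{\ge E}$ with $o+du-v\equiv0.$ By the second, we may add to $u$ a lift of a cocycle of $\gr_EA$ so that also $\theta+\tau_1(u)\equiv0.$ The first error of $(b+u,c+v)$ is
\[
o+du-v-(bu+ub+u^2)\equiv0,
\]
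and the second is $\equiv0$ by~\eqref{eq:estimate}. So, we can repeat the step with $E+\eta$ in place of $E.$ The increments $(u,v)$ tend to zero, so the pairs converge, and both errors vanish in the limit.
\end{proof}

\subsection{Pseudoisotopy}
For a complete normed DGA $\fA,$ the group $1+\fA^0_{>0}$ acts on $\fA^1_{>0}$ by
\[
g\cdot b=gbg^{-1}+(dg)g^{-1}.
\]
If $b'=g\cdot b,$ then $dg=b'g-gb.$ Differentiating this equation gives $(db'-b'^2)g=g(db-b^2).$ So, the action preserves bounding cochains and their potentials.

\begin{lm}\label{lm:path}
If $b\in\Mmm(A)$ and $g\in1+A^0_{>0},$ then $b\sim g\cdot b.$
\end{lm}
\begin{proof}
We use the same cylinder as~\cite[Section 5.3]{SS}. Let $\Omega$ be the de Rham algebra of $[0,1],$ with coordinate $t$ and the trivial norm. Put $\fK=\Omega\otimes K$ and $\fA=\Omega\otimes A,$ and let $\ev_i$ be restriction to $t=i.$ Integration over $[0,1]$ is a chain homotopy between $\ev_0$ and $\ev_1$ on $\fK.$ Since $\fA\langle\xi\rangle=\Omega\otimes A\langle\xi\rangle$ as DGAs, Lemma~\ref{lm:words} gives $\CC(\fA)=\Omega\otimes\CC(A)$ as complexes. So, by~\eqref{eq:trace}, the operator $\widetilde\tau(\omega\otimes x)=\omega\otimes\tau(x)$ makes $\fA$ a pseudoisotopy.

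Regard $b$ as a bounding cochain in $\fA$ that is constant in $t.$ Then $\widetilde b=(1+t(g-1))\cdot b$ is a bounding cochain with $\ev_0\widetilde b=b$ and $\ev_1\widetilde b=g\cdot b.$
\end{proof}

\subsection{Gauge equivalence of bounding cochains}
\begin{lm}\label{lm:invariance}
If $b_0\sim b_1,$ then $\rho(b_0)=\rho(b_1).$
\end{lm}
\begin{proof}
We may assume $b_i=\ev_i\widetilde b,$ where $\widetilde b$ is a bounding cochain with potential $\widetilde c$ in an arbitrary pseudoisotopy. Put $f=\widetilde\tau(X(\widetilde b,\widetilde c))\in\fK.$ Formula~\eqref{eq:X} commutes with $\ev_i,$ so $\ev_if=\rho(b_i).$ By Lemma~\ref{lm:closed}, $df=\widetilde\tau(\dcc X(\widetilde b,\widetilde c))=0.$ The maps $\ev_0,\ev_1$ are chain homotopic and $K$ has zero differential, so they agree on $f.$
\end{proof}

\begin{prop}\label{prop:conjugate}
If $b_0,b_1\in\Mmm(A)$ and $\rho(b_0)=\rho(b_1),$ then $b_1=g\cdot b_0$ for some $g\in1+A^0_{>0}.$
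\end{prop}
\begin{proof}
Take $\eta=\min\{\kappa,\nu(b_0),\nu(b_1)\}.$ The potentials $c_i=db_i-b_i^2$ then lie in $K_{\ge\eta}.$ Suppose $g\in1+A^0_{\ge\eta}$ is such that $b=g\cdot b_0$ and $x=b_1-b$ satisfy $\nu(x)\ge E\ge\eta.$ This holds for $g=1$ and $E=\eta.$ The bounding cochain $b$ lies in $A_{\ge\eta}$ and has potential $c_0.$ By Lemmas~\ref{lm:path} and~\ref{lm:invariance}, $\rho(b)=\rho(b_1).$

Subtracting the Maurer-Cartan equations of $b_1$ and $b$ gives
\[
c_1-c_0=dx-b_1x-xb\equiv dx.
\]
So, the scalar $c_1-c_0$ lies in $K_{\ge E}$ and is exact in $\gr_EA.$ By the first isomorphism of Lemma~\ref{lm:linear}, $c_1-c_0\equiv0,$ and hence $dx\equiv0.$ By~\eqref{eq:estimate},
\[
\tau_1(x)\equiv\rho(b_1)-\rho(b)=0.
\]
The second isomorphism now gives $u\in A^0_{\ge E}$ with $x\equiv du.$ Therefore,
\[
(1+u)\cdot b\equiv b+du\equiv b_1.
\]
Replace $g$ by $(1+u)g$ and $E$ by $E+\eta,$ and repeat. The elements $u$ tend to zero, so the elements $g$ converge in $1+A^0_{\ge\eta}.$ The limit takes $b_0$ to $b_1.$
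\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Corrections exist by Proposition~\ref{pr:formula}. Equation~\eqref{eq:rho} and Lemma~\ref{lm:invariance} show that $\varrho([b])=\rho(b)$ is well defined. Proposition~\ref{prop:existence} gives surjectivity, and Proposition~\ref{prop:conjugate} with Lemma~\ref{lm:path} gives injectivity. Together with Lemma~\ref{lm:invariance}, the last two results also show that the gauge equivalence classes are the orbits of $1+A^0_{>0}.$ Since $dg=Dg-gD,$ we have $g(D-b)g^{-1}=D-g\cdot b,$ which proves the final assertion.
\end{proof}

\end{document}
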